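\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=2.8cm,bottom=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\db}{\overline\partial_b}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Szeg\H{o} kernels and uniformization without symmetry]
{Szeg\H{o} kernel asymptotics and uniformization of non-compact CR manifolds without symmetry}
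\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Boutet de Monvel--Sj\"ostrand expansion of the Szeg\H{o} kernel on non-compact strictly pseudoconvex CR manifolds without any group action. In dimension at least five it holds on complete manifolds whose Webster Ricci curvature is non-negative outside a compact set, and on all coverings of compact manifolds. For a root of the canonical bundle only the scalar curvature is involved. From this we deduce the CR analogue of the Liouville theorem of Schoen and Yau: a complete spherical CR manifold of dimension at least five with non-negative Webster scalar curvature is a quotient of a domain in the sphere.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an orientable strictly pseudoconvex CR manifold of dimension $2n+1$ with a volume form $dv$. The square integrable CR functions form a closed subspace of $L^2(X)$, and the Szeg\H{o} projection $S$ is the orthogonal projection onto it. For compact embeddable $X$, Boutet de Monvel and Sj\"ostrand \cite{BS} proved that locally, modulo smooth kernels,
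\begin{equation}\label{e:BS}
S(x,y)\equiv\int_0^\infty e^{it\varphi(x,y)}s(x,y,t)\,dt,
\end{equation}
with a complex phase $\varphi$ and a classical symbol $s$ of order $n$; see Definition~\ref{d:BS}. By Boutet de Monvel's theorem \cite{BdM}, every compact $X$ of dimension at least five is embeddable.

Both theorems can fail on non-compact manifolds. Hsiao and Marinescu \cite{HM} reduced \eqref{e:BS} to a local closed range estimate. Hsiao, Marinescu and Wang \cite{HMW} proved such an estimate when $X$ has a transversal CR $\R$-action, the Levi metric is complete, and the curvature of $\det T^{1,0}X$ is bounded below. The recent expansion for circle bundles over non-compact K\"ahler manifolds in \cite{EXX} also uses an action. The action separates high frequencies from low ones, and only the high ones have to be estimated. A general CR manifold has no such decomposition, and Example~\ref{x:zero} shows that bounded curvature is then not enough.

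In this paper we give two substitutes for the action, one intrinsic and one extrinsic. The intrinsic one also leads to a uniformization theorem. Its setting is the following.

\begin{ass}\label{ass}
$X$ is a connected strictly pseudoconvex CR manifold of dimension $2n+1$, $n\ge2$. It carries a positive contact form $\theta$ whose Carnot--Carath\'eodory distance is complete.
\end{ass}

The last condition holds whenever the Levi metric is complete. We impose no condition on the torsion, the injectivity radius or the volume growth. Write $\Ric$ and $R$ for the Webster Ricci and scalar curvatures, and put $dv_\theta=\theta\wedge(d\theta)^n/n!$. For a Hermitian CR line bundle $F$, let $F^\circ$ be the trace-free part of its curvature on $T^{1,0}X$ and set
\begin{equation}\label{e:RF}
\cR^F=\frac{n-1}{n}\Ric+F^\circ .
\end{equation}

\begin{thm}\label{t:main}
Let $(X,\theta)$ be as in Assumption~\ref{ass}. Let $F$ be a Hermitian CR line bundle with $\cR^F\ge0$ outside a compact set. Then:
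\begin{enumerate}
\item[(i)] The Szeg\H{o} projection of $L^2(X,F,dv_\theta)$ has the expansion \eqref{e:BS}.
\item[(ii)] There are smooth square integrable CR sections of $F$ which define an injective immersion $X\to\C\mathbb P^{2n+2}$. If $F$ is trivial, there are such sections which define an injective immersion $X\to\C^{2n+2}$.
\end{enumerate}
\end{thm}

For compact $X$ the curvature hypothesis is empty. Two choices of $F$ stand out. Let $K_X$ be the canonical bundle.

\begin{cor}\label{c:main}
Under Assumption~\ref{ass}, the conclusions of Theorem~\ref{t:main} hold
\begin{enumerate}
\item[(i)] for functions, if $\Ric\ge0$ outside a compact set;
\item[(ii)] for $F=K_X^{(n-1)/n}$, if $c_1(K_X)$ is divisible by $n$ and $R\ge0$ outside a compact set.
\end{enumerate}
\end{cor}

The bundle in (ii) plays the part of the spinor bundle in Riemannian geometry. It gives our second main result.

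\begin{thm}\label{t:liou}
Let $(X,\theta)$ be as in Assumption~\ref{ass}, with $R\ge0$. Then every local CR diffeomorphism $\Phi:X\to S^{2n+1}$ is injective.
\end{thm}

Recall that $X$ is spherical if it is locally CR equivalent to $S^{2n+1}$.

\begin{cor}\label{c:unif}
A complete spherical CR manifold of dimension $2n+1\ge5$ with $R\ge0$ is CR equivalent to $\Omega/\Gamma$, where $\Omega\subset S^{2n+1}$ is a domain and $\Gamma\subset PU(n+1,1)$ is discrete. This applies in particular to every compact spherical CR manifold of dimension at least five with non-negative CR Yamabe constant.
\end{cor}

The Riemannian model of Theorem~\ref{t:liou} is due to Schoen and Yau \cite{SY}. It was established without further hypotheses by Lesourd, Unger and Yau \cite{LUY} together with Chodosh and Li \cite{CL}. In CR geometry, Cheng, Chiu and Yang \cite{CCY} proved injectivity of the developing map for compact manifolds with positive Yamabe constant. Their result covers $n\ge3$, and $n=2$ under an integrability condition on the Green function. Theorem~\ref{t:liou} removes this condition, and it requires neither compactness nor strict positivity. It is false for $n=1$ (Example~\ref{x:real}).

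The extrinsic substitute for the action allows negative curvature and any $n\geq1$. For a volume form $\mu$ on a complex manifold, write $\Ric(\mu)=-i\partial\dbar\log\mu$.

\begin{thm}\label{t:fill}
Let $\rho$ be a smooth strictly plurisubharmonic function on a complex manifold $M$ of dimension $n+1\ge2$, with $d\rho\ne0$ on $X=\{\rho=0\}$. Suppose that $\{\rho<0\}$ admits a complete K\"ahler metric. Let $\mu$ be a smooth volume form on $M$ such that
\[
\Ric(\mu)\ge-C\,i\partial\dbar\rho\quad\text{on }\{\rho<0\}
\]
for some $C>0$, and write $\mu=d\rho\wedge d\sigma$ along $X$. Then \eqref{e:BS} holds on $X$ for every smooth volume form $dv\le C\,d\sigma$.
\end{thm}

Theorem~\ref{t:fill} contains the Szeg\H{o} kernel expansion of \cite{HMW} (Example~\ref{x:cone}). It also has the following consequence, in which curvature does not appear.

\begin{cor}\label{c:cover}
The expansion \eqref{e:BS} holds on every covering of a compact connected strictly pseudoconvex CR manifold of dimension at least five, with respect to the lift of any volume form.
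\end{cor}

The existence of $L^2$ holomorphic functions on coverings of strongly pseudoconvex manifolds was studied by Gromov, Henkin and Shubin \cite{GHS}, and $L^2$ CR functions on such coverings by Brudnyi \cite{Br}.

\begin{rem}
Our Bochner formula is a twisted form of Tanaka's \cite{Ta}. Spinorial versions, including formulas that involve only the scalar curvature, are due to Petit \cite{Pe} and Leitner \cite{Le}. Cheng and Chiu \cite{CC} used one to prove a positive mass theorem on five-dimensional spin CR manifolds. The Hilbert space in Section~\ref{s:closed} is modelled on Carron's operators which are non-parabolic at infinity \cite{Ca}. The reduction of Theorem~\ref{t:liou} to a positive mass theorem follows \cite{SY,LUY}. Our proof of the latter follows the plan of Witten \cite{Wi}; see \cite{CZ} for Riemannian manifolds with arbitrary ends. We do not know whether the divisibility condition is needed for the embedding statement in Corollary~\ref{c:main}(ii).
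\end{rem}

\section{Preliminaries}

\subsection{Pseudohermitian structures}
We follow the conventions of Lee \cite{L86,L88}. We work in unitary coframes, so that $d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}$, and we sum over repeated indices. The components of the Tanaka--Webster connection are $\nabla_\alpha$, $\nabla_{\bar\alpha}$ and $\nabla_0$. We write $\nabla'=(\nabla_\alpha)$, $\nabla''=(\nabla_{\bar\alpha})$ and $\nabla_b=(\nabla',\nabla'')$. With respect to $dv_\theta$, the formal adjoint of $\nabla_\alpha$ is $-\nabla_{\bar\alpha}$.

Put $\Delta_b=-\nabla_\alpha\nabla_{\bar\alpha}-\nabla_{\bar\alpha}\nabla_\alpha$ and $b_n=2+2/n$. The contact form $u^{2/n}\theta$ has scalar curvature
\begin{equation}\label{e:yam}
u^{-1-2/n}L_\theta u,\qquad L_\theta=b_n\Delta_b+R .
\end{equation}
Its connection differs from that of $\theta$, in horizontal directions, by terms linear in $\nabla_b\log u$.

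Completeness provides functions $\chi_j\in\cC_c^\infty(X,[0,1])$, equal to $1$ on any given compact set for large $j$, such that \cite{St}
\begin{equation}\label{e:cut}
\sup_X|\nabla_b\chi_j|\longrightarrow0 .
\end{equation}

\subsection{CR line bundles}
We regard $(0,q)$-forms as sections of $\Lambda^q(T^{0,1}X)^*$. A CR line bundle is a complex line bundle $F$ with an operator $\db$ on $F$-valued $(0,q)$-forms which satisfies the Leibniz rule and $\db^2=0$. We do not assume that local CR frames exist.

Given a Hermitian metric on $F$, choose a unitary connection with $\nabla''=\db$ on sections. Let $F_{\alpha\bar\beta}\theta^\alpha\wedge\theta^{\bar\beta}$ be its curvature modulo $\theta$. Another choice changes only $\nabla_0$, and hence changes $F_{\alpha\bar\beta}$ by a multiple of $\delta_{\alpha\beta}$. So
\[
F^\circ_{\alpha\bar\beta}=F_{\alpha\bar\beta}-\tfrac1nF_{\gamma\bar\gamma}\delta_{\alpha\beta}
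\]
is well defined. For an $F$-valued $(0,1)$-form $\phi$, the commutation formula \cite[Lemma 2.3]{L88} reads
\begin{equation}\label{e:comm}
(\nabla_\alpha\nabla_{\bar\beta}-\nabla_{\bar\beta}\nabla_\alpha)\phi_{\bar\gamma}
=-i\delta_{\alpha\beta}\nabla_0\phi_{\bar\gamma}
+R_{\mu\bar\gamma\alpha\bar\beta}\phi_{\bar\mu}+F_{\alpha\bar\beta}\phi_{\bar\gamma}.
\end{equation}
The tensor $R_{\mu\bar\gamma\alpha\bar\beta}$ has the symmetries of a K\"ahler curvature tensor.

The bundle $K_X$ is locally spanned by the unit section $\theta\wedge\theta^1\wedge\dots\wedge\theta^n$. Its CR sections are the closed ones, and its Tanaka--Webster curvature is $-R_{\alpha\bar\beta}$. If $n$ divides $c_1(K_X)$, there is a line bundle $F$ with $F^n\cong K_X^{n-1}$. It inherits a metric, a connection and a CR structure, and we denote it by $K_X^{(n-1)/n}$.

\subsection{The expansion and three known results}
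We write $\equiv$ for equality modulo smoothing operators and $\|\cdot\|_s$ for local Sobolev norms. The formal adjoint of $\db$ is $\db^*$, and $\Box_b=\db\db^*+\db^*\db$.

\begin{defn}\label{d:BS}
The Szeg\H{o} projection of $L^2(X,F,dv)$ \emph{has the expansion} \eqref{e:BS} if its kernel is smooth off the diagonal and every point has a coordinate neighbourhood $D$, with a CR frame $e$ of $F$, on which the following holds. Identify sections with functions by means of $e$, and take kernels with respect to $|e|^2dv$. Then \eqref{e:BS} holds on $D$, where:
\begin{itemize}
\item $\varphi$ is smooth, $\operatorname{Im}\varphi\ge0$, and $\varphi(x,y)=-\ov{\varphi(y,x)}$;
\item $\varphi$ vanishes exactly on the diagonal, and $d_x\varphi=-d_y\varphi=\theta$ there;
\item $s\sim\sum_{j\ge0}s_j(x,y)t^{n-j}$ is a classical symbol with $s_0(x,x)\,|e|^2dv=(2\pi)^{-n-1}dv_\theta$.
\end{itemize}
\end{defn}

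The first result we quote is local and needs no embedding. Any volume form is allowed in it, since every volume form is induced by a suitable Hermitian metric on $\C TX$.

\begin{thm}[{\cite{Hs}, \cite[Theorem 3.2]{HM}}]\label{t:par}
Let $D\Subset X$ be a small coordinate patch. There are properly supported pseudodifferential operators $A$ and $P$ on $D$, of type $(\frac12,\frac12)$ and of orders $-1$ and $0$, such that on functions
\[
\Box_bA+P=I,\qquad \Box_bP\equiv0,\qquad P\equiv P^*\equiv P^2 .
\]
Modulo a smooth function, the kernel of $P$ is an oscillatory integral as in Definition~\ref{d:BS}.
\end{thm}

\begin{thm}[\cite{FK,FS}]\label{t:kohn}
If $n\ge2$, then $\Box_b$ is hypoelliptic on $F$-valued $(0,1)$-forms. For open sets $U\Subset U'\Subset X$ and $s\ge0$,
\[
\|\phi\|_{H^{s+1}(U)}\le C\big(\|\Box_b\phi\|_{H^s(U')}+\|\phi\|_{L^2(U')}\big).
\]
\end{thm}

The last result is the twisted estimate of Ohsawa and Takegoshi, in the form given by Demailly.

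\begin{thm}[{\cite[Proposition 3.1]{De}}]\label{t:twist}
Let $(\Omega,\omega)$ be a K\"ahler manifold of dimension $N$ which admits some complete K\"ahler metric. Let $E$ be a Hermitian holomorphic line bundle on $\Omega$. Let $\eta,\lambda,\gamma$ be positive smooth functions, with $\eta$ and $\lambda$ bounded, such that
\[
\eta\,iR^E-i\partial\dbar\eta-\lambda^{-1}i\partial\eta\wedge\dbar\eta\ge\gamma\,\omega .
\]
If $f$ is a $\dbar$-closed $E$-valued $(N,1)$-form in $L^2$ with $\int\gamma^{-1}|f|^2dV_\omega<\infty$, there is $v$ with $\dbar v=f$ and
\[
\int(\eta+\lambda)^{-1}|v|^2dV_\omega\le2\int\gamma^{-1}|f|^2dV_\omega .
\]
\end{thm}

\section{CR Bochner formula without $\R$-action}

For an $F$-valued $(0,1)$-form $\phi$, put $\cD\phi=(\db^*\phi,\db\phi)$ and
\[
\mathcal E(\phi)=\frac{n-1}n|\nabla''\phi|^2+\frac1n|\nabla'\phi|^2+\cR^F(\phi,\phi).
\]
Here $B(\phi,\phi)$ stands for $B_{\alpha\bar\beta}\phi_{\bar\alpha}\ov{\phi_{\bar\beta}}$.

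\begin{thm}\label{t:boch}
For every $\phi\in\Omega^{0,1}_c(X,F)$,
\begin{equation}\label{e:boch}
\|\cD\phi\|^2=\int_X\mathcal E(\phi)\,dv_\theta .
\end{equation}
If $F=K_X^{(n-1)/n}$, then $\cR^F(\phi,\phi)=\frac{n-1}{n^2}R\,|\phi|^2$.
\end{thm}

\begin{proof}
We have $\db^*\phi=-\nabla_\alpha\phi_{\bar\alpha}$ and
$|\db\phi|^2=|\nabla''\phi|^2-\nabla_{\bar\beta}\phi_{\bar\alpha}\ov{\nabla_{\bar\alpha}\phi_{\bar\beta}}$.
Integration by parts and \eqref{e:comm} give
\begin{align*}
\|\cD\phi\|^2&=\|\nabla''\phi\|^2+\int(\nabla_\alpha\nabla_{\bar\beta}-\nabla_{\bar\beta}\nabla_\alpha)\phi_{\bar\alpha}\,\ov{\phi_{\bar\beta}}\\
&=\|\nabla''\phi\|^2+(-i\nabla_0\phi\,|\,\phi)+\int\big(\Ric(\phi,\phi)+F(\phi,\phi)\big).
\end{align*}
Taking instead the trace of \eqref{e:comm} in $\alpha$ and $\beta$, we get
\[
\|\nabla'\phi\|^2-\|\nabla''\phi\|^2
=n(-i\nabla_0\phi\,|\,\phi)+\int\big(\Ric(\phi,\phi)+F_{\gamma\bar\gamma}|\phi|^2\big).
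\]
Eliminating $(-i\nabla_0\phi\,|\,\phi)$ yields \eqref{e:boch}. For $F=K_X^{(n-1)/n}$ we have $F^\circ=-\frac{n-1}n(\Ric-\frac Rn\mathrm{Id})$, so the Ricci tensor cancels in \eqref{e:RF}.
\end{proof}

For a smooth form $\phi$ such that $|\nabla_b\phi|^2$ and $\cR^F(\phi,\phi)$ are integrable, define
\[
\cN(\phi)=\int_X\big(|\cD\phi|^2-\mathcal E(\phi)\big)\,dv_\theta .
\]

\begin{cor}\label{c:null}
If $\psi\in\Omega_c^{0,1}(X,F)$, then $\cN(\phi+\psi)=\cN(\phi)$.
\end{cor}

\begin{proof}
Choose $\chi\in\cC_c^\infty(X)$ with $\chi=1$ near $\operatorname{supp}\psi$. The integrand is local, so
$\cN(\phi+\psi)-\cN(\phi)=\cN(\chi\phi+\psi)-\cN(\chi\phi)$. Both terms on the right vanish by \eqref{e:boch}.
\end{proof}

\section{Szeg\H{o} kernel asymptotics}

\subsection{A criterion for the expansion}
We begin with a variant of \cite[Theorem 1.9]{HM} which allows an error term. Here $n\ge1$ and $dv$ is arbitrary.

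\begin{prop}\label{p:crit}
Suppose that every point has a neighbourhood $D$, with a CR frame of $F$, such that for every compact $K\subset D$ and every $s\ge0$,
\begin{equation}\label{e:crit}
\|(I-S)u\|\le C_{K,s}\big(\|\db u\|+\|u\|_{-s}\big)
\end{equation}
for all smooth sections $u$ supported in $K$. Then $S$ has the expansion \eqref{e:BS}.
\end{prop}

\begin{proof}
Shrink $D$, let $e$ be the frame, and apply Theorem~\ref{t:par} with the volume form $|e|^2dv$. For $u\in\cC_c^\infty(D)$, the section $u-Pu=\db^*\db Au$ is orthogonal to all CR sections. Hence $Su=SPu$.

Let $u$ be supported in a fixed compact set. Then so is $Pu$, and $\|Pu\|_{-s}\le C\|u\|_{-s}$. Moreover $\|\db Pu\|^2\le C(P^*\Box_bPu\,|\,u)\le C_s\|u\|_{-s}^2$. By \eqref{e:crit},
\[
\|(I-S)Pu\|\le C_s\|u\|_{-s}\quad\text{for all }s .
\]
Let $D'$, $P'$, $u'$ be a second set of such data. Then
\[
(Su\,|\,u')=(Pu\,|\,P'u')-\big((I-S)Pu\,\big|\,(I-S)P'u'\big).
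\]
The last term is bounded by $C_s\|u\|_{-s}\|u'\|_{-s}$ for every $s$, so it is given by a smooth kernel. With $D'=D$ and $P'=P$ we obtain $S\equiv P^*P\equiv P$. With $D'$ disjoint from $D$ we obtain smoothness off the diagonal.
\end{proof}

\subsection{Local closed range on complete CR manifolds}\label{s:closed}

\begin{thm}\label{t:closed}
Assume the hypotheses of Theorem~\ref{t:main}. Let $K\subset X$ be compact, $U\Subset X$ open and $s\ge0$. For every smooth section $u$ supported in $K$, the section $(I-S)u$ is smooth, and
\[
\|(I-S)u\|\le C_K\|\db u\|,\qquad
\|(I-S)u\|_{H^s(U)}\le C_{K,U,s}\|\db u\|_s .
\]
\end{thm}

\begin{proof}
Fix a compact set $K_0$ with non-empty interior outside which $\cR^F\ge0$. On $\Omega_c^{0,1}(X,F)$ put
\[
\|\phi\|_W^2=\|\cD\phi\|^2+\|\phi\|^2_{L^2(K_0)} .
\]
Since $n\ge2$, formula \eqref{e:boch} gives $\|\nabla_b\phi\|\le C\|\phi\|_W$. Apply the local Poincar\'e inequality \cite{Je} to $|\phi|$ along chains of balls starting in $K_0$. This gives
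\begin{equation}\label{e:loc}
\|\phi\|_{L^2(K')}\le C_{K'}\|\phi\|_W\quad\text{for every compact }K' .
\end{equation}
Thus the completion $W$ is a space of locally square integrable forms. The subelliptic estimate for $\nabla_b$ and Rellich's lemma show that the restriction $W\to L^2(K_0)$ is compact. It follows that $\cD:W\to L^2$ has finite dimensional kernel and closed range. On the orthogonal complement of the kernel, $\|\phi\|_W\le C\|\cD\phi\|$.

Let $f=\db u$. Choose $\phi$ in this complement so that $\cD\phi$ is the orthogonal projection of $(u,0)$ onto the range of $\cD$. Then
\[
(\cD\phi\,|\,\cD\psi)=(u\,|\,\db^*\psi)=(f\,|\,\psi)\quad\text{for all }\psi\in W .
\]
Taking $\psi=\phi$ and using \eqref{e:loc}, we get $\|\phi\|_W\le C_K\|f\|$. Also $\Box_b\phi=f$. By Theorem~\ref{t:kohn}, $\phi$ is smooth, and $v=\db^*\phi$ satisfies both of the asserted estimates.

It remains to show that $v=(I-S)u$. Put $w=\db\phi\in L^2$. Applying $\db$ to $\db v+\db^*w=f$ gives $\db\db^*w=0$. With the functions in \eqref{e:cut},
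\[
\|\chi_j\db^*w\|^2=2(\chi_j\db\chi_j\wedge\db^*w\,|\,w)
\le2\sup|\nabla_b\chi_j|\,\|\chi_j\db^*w\|\,\|w\| .
\]
Hence $\db^*w=0$, and $u-v$ is a square integrable CR section. Finally, $v$ is an $L^2$ limit of sections $\db^*\phi_j$ with $\phi_j$ of compact support. It is therefore orthogonal to all square integrable CR sections.
\end{proof}

\subsection{Peak sections and the proof of Theorem~\ref{t:main}}
Let $\mathscr S$ be the Fr\'echet space of smooth square integrable CR sections of $F$. We use the peak functions of \cite{BdM}.

\begin{lemma}\label{l:peak}
Assume the hypotheses of Theorem~\ref{t:main}. For $p\ne q$ and for every real tangent vector $\xi\ne0$ at $p$, the maps
\[
\mathscr S\to F_p\oplus F_q,\quad s\mapsto(s(p),s(q)),\qquad
\mathscr S\to F_p\oplus F_p,\quad s\mapsto(s(p),\nabla_\xi s)
\]
are surjective.
\end{lemma}

\begin{proof}
The formal Frobenius theorem and Borel's lemma give smooth functions $z_1,\dots,z_n,w$ vanishing at $p$, and a smooth frame $e$ of $F$, with two properties. First, $\db z_j$, $\db w$ and $\db e$ vanish to infinite order at $p$. Second, $(z,w)$ is an immersion at $p$. By strict pseudoconvexity, after a quadratic change of $(z,w)$ we may assume that $\operatorname{Im}w\ge c\operatorname{dist}(\cdot,p)^2$ near $p$.

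Let $\chi$ be a cut-off function equal to $1$ near $p$, with small support. For $a\in\{1,z_1,\dots,z_n,w\}$ put $u_{a,\lambda}=\chi\,a\,e^{i\lambda w}e$. Then $\db u_{a,\lambda}=O(\lambda^{-\infty})$ in $\cC^\infty$ as $\lambda\to\infty$. By Theorem~\ref{t:closed}, $Su_{a,\lambda}\in\mathscr S$ and
\[
Su_{a,\lambda}=u_{a,\lambda}+O(\lambda^{-\infty})\quad\text{in }\cC^\infty_{\rm loc}(X).
\]
So $Su_{1,\lambda}$ tends to $e(p)$ at $p$ and to $0$ at $q$. Exchanging $p$ and $q$, we obtain the first assertion.

For the second, choose $a\ne1$ with $da(\xi)\ne0$. The images of $Su_{1,\lambda}$ and $Su_{a,\lambda}$ are $(e(p),O(\lambda))$ and $(0,da(\xi)e(p))$, up to $O(\lambda^{-\infty})$. They are independent for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
By Lemma~\ref{l:peak}, $F$ has a CR frame near every point. So (i) follows from Theorem~\ref{t:closed} and Proposition~\ref{p:crit}.

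For (ii), fix a compact set $K$. There is a finite dimensional subspace $\mathscr S_K\subset\mathscr S$ on which the maps of Lemma~\ref{l:peak} are surjective for all $p,q\in K$ and all $\xi$. Indeed, surjectivity of the second map implies that of the first near the diagonal, and the rest is compactness.

Linearly dependent pairs of vectors in $\C^{2n+3}$ form a set of real codimension $4n+4$. This exceeds the dimension of $X\times X$ and that of the unit tangent bundle. Given $s\in\mathscr S^{2n+3}$, Sard's theorem therefore shows that for almost every $s'\in\mathscr S_K^{2n+3}$ the sections $s+s'$ define an injective immersion of $K$ into $\C\mathbb P^{2n+2}$. Thus the tuples with this property are dense in $\mathscr S^{2n+3}$, and they form an open set. Baire's theorem, applied to an exhaustion of $X$, gives the first statement of (ii). For trivial $F$, use $2n+2$ functions and the conditions $s(p)=s(q)$ and $ds(\xi)=0$, which have the same codimension.

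The corollary follows from \eqref{e:RF} and Theorem~\ref{t:boch}.
\end{proof}

\subsection{Boundaries of complete K\"ahler manifolds}

\begin{proof}[Proof of Theorem~\ref{t:fill}]
We verify \eqref{e:crit} near a point $p\in X$. Put $\Omega=\{\rho<0\}$. In a chart at $p$, choose a smoothly bounded strictly pseudoconvex domain $B\subset\Omega$ with $B\cap U=\Omega\cap U$ for some neighbourhood $U$ of $p$. Let $D\Subset U\cap X$ be a neighbourhood of $p$ in $X$, and let $\chi\in\cC_c^\infty(U)$ be equal to $1$ near $\ov D$.

For $u\in\cC_c^\infty(D)$, let $g\in\cC^\infty(\ov B)$ be the holomorphic extension of the Szeg\H{o} projection of $u$ on $\partial B$. Put $f=\dbar(\chi g)=g\,\dbar\chi$ on $\Omega$. The operator $\db$ has closed range on $\partial B$ \cite{Ko}, and the Szeg\H{o} kernel of $B$ is smooth on $\ov B\times\partial B$ off the diagonal \cite{BS}. Hence
\begin{equation}\label{e:B}
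\|u-\chi g\|_{L^2(X)}\le C\|\db u\|,\qquad \sup|f|\le C_s\|u\|_{-s}\quad\text{for all }s .
\end{equation}

We next solve $\dbar v=f$ with an estimate on a thin shell. Give $E=K_M^{-1}$ the metric defined by $e^{-C\rho}\mu$, which has non-negative curvature on $\Omega$. Its sections tensored with $K_M$ are functions. For $0<\varepsilon\le1$ and $\tau=-\rho$, set
\[
\eta(\tau)=1-e^{-\tau}+\varepsilon(1-e^{-\tau/\varepsilon}),\qquad
\lambda=-\frac{(\eta')^2}{\eta''}.
\]
Then $0<\eta,\lambda\le2$, and $\eta+\lambda\le13\varepsilon$ for $\tau\le\varepsilon$. Moreover
\[
-i\partial\dbar\eta-\lambda^{-1}i\partial\eta\wedge\dbar\eta
=\eta'\,i\partial\dbar\rho\ge e^{\rho}\,i\partial\dbar\rho .
\]
The support of $f$ lies in a fixed compact subset of $M$. Theorem~\ref{t:twist}, with $\omega=i\partial\dbar\rho$, thus gives $v_\varepsilon$ such that $\dbar v_\varepsilon=f$ and
\begin{equation}\label{e:shell}
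\frac1\varepsilon\int_{\{-\varepsilon<\rho<0\}}|v_\varepsilon|^2\mu\le C\sup|f|^2 ,
\end{equation}
with $C$ independent of $\varepsilon$.

Let $\Psi_\tau$ be the flow of a vector field near $X$ along which $\rho$ decreases with unit speed. On any compact subset of $X$, the average $\varepsilon^{-1}\int_0^\varepsilon v_\varepsilon\circ\Psi_\tau\,d\tau$ is defined for small $\varepsilon$. By \eqref{e:shell}, a sequence of these averages converges weakly in $L^2_{\rm loc}(X)$ to a function $v_0$ with
\begin{equation}\label{e:v0}
\int_X|v_0|^2d\sigma\le C\sup|f|^2 .
\end{equation}

We claim that $h=\chi g|_X-v_0$ is CR. Let $\psi$ be a smooth compactly supported $(n+1,n-1)$-form on $M$. Since $\chi g-v_\varepsilon$ is holomorphic, Stokes' theorem gives
\[
\int_X\big((\chi g-v_\varepsilon)\circ\Psi_\tau\big)\,\Psi_\tau^*\dbar\psi=0
\quad\text{for small }\tau>0 .
\]
Average over $0<\tau<\varepsilon$. By \eqref{e:shell}, replacing $\Psi_\tau^*\dbar\psi$ by $\dbar\psi|_X$ causes an error $O(\varepsilon)$. In the limit we get $\int_Xh\,\dbar\psi=0$, which proves the claim.

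As $dv\le C\,d\sigma$, the function $h$ lies in the range of $S$. So $\|(I-S)u\|\le\|u-h\|$, and \eqref{e:crit} follows from \eqref{e:B} and \eqref{e:v0}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cover}]
Let $X\to X_0$ be the covering. By \cite{Oh,Ro}, $X_0$ bounds a relatively compact domain in a normal Stein space $V$ of dimension $n+1$. The space $V$ is smooth near $X_0$ and has finitely many singular points. The domain is $\{\rho<0\}$ for a smooth strictly plurisubharmonic defining function $\rho$. We replace $V$ by $\{\rho<\delta\}$ for a small $\delta>0$.

Choose a smooth function $\ell\le-1$ on $V_{\rm reg}$ which equals $-1$ near $\{\rho\ge0\}$ and equals $\log|z|^2$ near each singular point, in a local embedding centred there. For large $A$, the form
\[
i\partial\dbar\big(A\rho-\log(-\rho)-\log(-\ell)\big)
\]
is a complete K\"ahler metric on $V_{\rm reg}\cap\{\rho<0\}$. By Cartan's Theorem A, applied to the dual of the canonical sheaf, finitely many holomorphic sections generate $K^{-1}_{V_{\rm reg}}$. They define a volume form $\mu$ with $\Ric(\mu)\ge0$.

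For small $\varepsilon>0$, the function $\rho+\varepsilon(\ell+1)$ is strictly plurisubharmonic and maps $V_{\rm reg}\cap\{\rho\le0\}$ properly to $(-\infty,0]$. After a small perturbation, its negative is a Morse function whose critical points have index at least $n+1\ge3$. Hence $\pi_1(X_0)\to\pi_1(V_{\rm reg})$ is an isomorphism, and the covering extends to $M\to V_{\rm reg}$.

The lifts of $\rho$, of $\mu$ and of the complete metric satisfy the hypotheses of Theorem~\ref{t:fill}. The bound on $dv$ holds because $X_0$ is compact.
\end{proof}

\section{Uniformization}

\subsection{A positive mass theorem with arbitrary ends}
Let $\HH^n=\C^n\times\R$ be the Heisenberg group, with points $x=(z,t)$. Put
\[
\theta_0=dt+\tfrac i2(z_\alpha d\bar z_\alpha-\bar z_\alpha dz_\alpha),\qquad
Z_\alpha=\partial_{z_\alpha}+\tfrac i2\bar z_\alpha\partial_t,\qquad
w=t+\tfrac i2|z|^2,\qquad |x|=|w|^{1/2}.
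\]
The ball $\{|x|<r\}$ has volume proportional to $r^{2n+2}$. By \cite{FS}, $\Delta_b|x|^{-2n}=c_n\delta_0$ with $c_n>0$. We write $g=O_\infty(|x|^{-a})$ if, for every $j\ge0$, any $j$ of the fields $Z_\alpha,\ov Z_\alpha$ applied to $g$ give $O(|x|^{-a-j})$ at infinity.

\begin{thm}\label{t:mass}
Let $(Y,\theta)$ be as in Assumption~\ref{ass}, with $R\ge0$ and with $c_1(K_Y)$ divisible by $n$. Suppose that a closed subset of $Y$ is CR equivalent to $\{|x|\ge r_0\}\subset\HH^n$, and that on this end
\[
\theta=u^{2/n}\theta_0,\qquad u=1+m|x|^{-2n}+O_\infty(|x|^{-2n-1}).
\]
Then $m\ge0$.
\end{thm}

\begin{proof}
Let $F=K_Y^{(n-1)/n}$. The end is simply connected, so on it $F$ has a CR frame $e$ with $e^n=(\theta_0\wedge dz_1\wedge\dots\wedge dz_n)^{n-1}$. Its length is a power of $u$. Fix a smooth function $\eta:\R\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Put $\eta_r=\eta(|x|/r)$, and consider the globally defined closed form
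\[
\phi_1=\db(\eta_{2r_0}\,\bar z_1\,e).
\]
It is supported in the end and equals $d\bar z_1\otimes e$ for large $|x|$. There $|\nabla_b\phi_1|=O(|x|^{-2n-1})$, and $R=O(|x|^{-2n-3})$ by \eqref{e:yam}. So $\cN(\phi_1)$ is defined. We first compute it and then determine its sign.

\emph{Step 1: $\cN(\phi_1)=-\frac{n-1}{n^2}b_nc_n\,m$.}
For large $r$ put $u_r=1+\eta_r(u-1)$. Equip all of $\HH^n$ with the contact form $u_r^{2/n}\theta_0$, and let $\phi=d\bar z_1\otimes e$. This manifold agrees with $Y$ on $\{|x|\ge2r\}$. Both $\phi$ and $\phi_1$ differ from $\eta_{2r}\phi$ by compactly supported forms. By Corollary~\ref{c:null}, $\cN(\phi_1)=\cN(\phi)$, where the right side is computed on $\HH^n$.

The form $\phi$ is parallel for $\theta_0$. Hence $|\nabla_b\phi|\le C|\nabla_bu_r|$, and $\|\nabla_b\phi\|^2=O(r^{-2n})$. Let $\Delta_b$ now be the operator of $\theta_0$. We have $u_r=1+O(r^{-2n})$, and $\int|\Delta_bu_r|\,dv_{\theta_0}$ is bounded independently of $r$. So \eqref{e:yam} and Theorem~\ref{t:boch} give
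\[
\cN(\phi)=-\frac{n-1}{n^2}\,b_n\int_{\HH^n}\Delta_bu_r\,dv_{\theta_0}+O(r^{-2n}).
\]
The integral equals $c_nm$. Indeed, $\eta_r|x|^{-2n}$ differs from $|x|^{-2n}$ by a distribution of compact support, and the term $O_\infty(|x|^{-2n-1})$ has no flux at infinity. Letting $r\to\infty$ proves the claim.

\emph{Step 2: a harmonic form asymptotic to $\phi_1$.}
On the end, in the frame $e$, the $L^2$ norm of $F$-valued $(0,q)$-forms is the flat norm with a weight $\mu_q$, which is a power of $u$. So on $(0,2)$-forms $\db^*=\mu_1^{-1}\vartheta\mu_2$, where $\vartheta$ is the flat adjoint. Since $n\ge2$, we can define
\[
\phi_2=\db^*\big(\eta_{2r_0}\,\mu_2^{-1}z_2\,d\bar z_1\wedge d\bar z_2\otimes e\big).
\]
This form is co-closed and supported in the end. As $\vartheta(z_2\,d\bar z_1\wedge d\bar z_2)=d\bar z_1$, it equals $\mu_1^{-1}d\bar z_1\otimes e$ for large $|x|$. Thus $\phi_1-\phi_2=O(|x|^{-2n})$. This difference is square integrable, because $4n>2n+2$.

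Write $\phi_1-\phi_2=\psi_1+\psi_2$, where $\psi_1$ is the orthogonal projection onto the $\db$-closed $L^2$ forms. The form $\psi_2$ is orthogonal to $\db\cC_c^\infty(Y,F)$, so $\db^*\psi_2=0$. It follows that
\[
\phi_1-\psi_1=\phi_2+\psi_2
\]
is both closed and co-closed. By Theorem~\ref{t:kohn} it is smooth. Hence $\psi_1$ is smooth and square integrable, and $\cD\psi_1=\cD\phi_1\in L^2$.

\emph{Step 3: the sign.}
By \eqref{e:cut}, $\cD(\chi_j\psi_1)\to\cD\psi_1$ in $L^2$. Since $R\ge0$, we have $\mathcal E\ge0$. Corollary~\ref{c:null} now gives
\[
\cN(\phi_1)=\cN(\phi_1-\chi_j\psi_1)\le\|\cD(\phi_1-\chi_j\psi_1)\|^2\longrightarrow0 .
\]
Together with Step 1, this shows that $m\ge0$.
\end{proof}

\subsection{The developing map}

\begin{proof}[Proof of Theorem~\ref{t:liou}]
If $X$ is compact, then $\Phi$ is a covering of the sphere and hence injective. Let $X$ be non-compact. Fix $p\in X$ and put $\Sigma=\Phi^{-1}(\Phi(p))$, which is closed and discrete. Identify $S^{2n+1}\setminus\{\Phi(p)\}$ with $\HH^n$ by a Cayley transform, and define $G_0>0$ on $X\setminus\Sigma$ by
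\[
\Phi^*\theta_0=G_0^{2/n}\theta .
\]
By \eqref{e:yam}, $L_\theta G_0=0$ on $X\setminus\Sigma$.

The inversion $\iota(z,w)=(z/w,-1/w)$ satisfies $\iota^*\theta_0=|x|^{-4}\theta_0$. Near a point of $\Sigma$, the map $y=\iota\circ\Phi$ extends to a CR chart centred at that point. There $\theta=k^{2/n}y^*\theta_0$ with $k$ smooth and positive. Writing $x$ for $\Phi$, we find
\begin{equation}\label{e:G0}
G_0=k^{-1}|x|^{2n}=k^{-1}|y|^{-2n}.
\end{equation}
By the conformal covariance of $L_\theta$, it follows that $L_\theta G_0=\sum_{q\in\Sigma}c_q\delta_q$ with all $c_q>0$.

Exhaust $X$ by relatively compact domains $X_j\ni p$. Since $R\ge0$, the Dirichlet problem $L_\theta G_j=c_p\delta_p$ on $X_j$ has a weak solution, and the maximum principle gives $0\le G_j\le G_{j+1}\le G_0$. The limit $G$ satisfies $L_\theta G=c_p\delta_p$ and $0\le G\le G_0$. By hypoellipticity, $G$ is smooth away from $p$, and $G_0-G$ is smooth near $p$.

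Suppose that $\Sigma\ne\{p\}$. Then $G_0-G$ is a non-negative solution of $L_\theta v=0$ on the connected manifold $X\setminus(\Sigma\setminus\{p\})$. It is unbounded near the other points of $\Sigma$. By Bony's strong maximum principle \cite{Bo}, it is positive at $p$. Choose $0<\varepsilon<(G_0-G)(p)$, and put
\[
Y=X\setminus\{p\},\qquad\hat\theta=(G+\varepsilon)^{2/n}\theta .
\]

We check that Theorem~\ref{t:mass} applies to $(Y,\hat\theta)$. Since $L_\theta(G+\varepsilon)=\varepsilon R\ge0$ on $Y$, the scalar curvature of $\hat\theta$ is non-negative. The bundle $K_Y$ is trivial, being a pull-back of the canonical bundle of the sphere. On a punctured neighbourhood of $p$, formula \eqref{e:G0} gives $\hat\theta=u^{2/n}\theta_0$ with
\[
u=\frac{G+\varepsilon}{G_0}=1+|x|^{-2n}g,\qquad g=k\,(G-G_0+\varepsilon).
\]
The function $g$ is smooth in $y=\iota(x)$ near $y=0$. As $\iota$ is homogeneous of degree $-1$ under the Heisenberg dilations, $g=g(p)+O_\infty(|x|^{-1})$. Finally, $\hat\theta$ is complete, because it is comparable to $\theta_0$ near $p$ and $\hat\theta\ge\varepsilon^{2/n}\theta$ everywhere.

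Theorem~\ref{t:mass} gives $g(p)\ge0$, contrary to the choice of $\varepsilon$. So $\Sigma=\{p\}$ for every $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:unif}]
The universal covering of $X$ is complete and has $R\ge0$. It has a developing map to $S^{2n+1}$, equivariant under a holonomy representation in $PU(n+1,1)$ \cite{BSh}. By Theorem~\ref{t:liou} this map is injective. So the holonomy is faithful, and its image $\Gamma$ acts freely and properly discontinuously on the open image $\Omega$. In particular $\Gamma$ is discrete and $X=\Omega/\Gamma$.

If $X$ is compact with non-negative Yamabe constant, let $u>0$ be a first eigenfunction of $L_\theta$. By \eqref{e:yam}, $u^{2/n}\theta$ has non-negative scalar curvature.
\end{proof}

\section{Examples}

Let $\theta_S$ be the standard contact form of $S^{2n+1}\subset\C^{n+1}$, with coordinates $\zeta_0,\dots,\zeta_n$. The first two examples show that the hypotheses of Theorems~\ref{t:main} and~\ref{t:liou} cannot simply be dropped.

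\begin{exam}\label{x:zero}
Put $\delta=\frac14-|\zeta_0|^2$, $X=\{\delta>0\}\subset S^{2n+1}$ and $\theta=\delta^{-4}\theta_S$. The horizontal gradient of $\delta$ does not vanish on $\partial X$. So the distance $r$ from a fixed point satisfies $1+r\asymp1/\delta$, and $\theta$ is complete. The conformal transformation laws \cite{L86} show that the Ricci curvature and the torsion of $\theta$ are $O(\delta^2)=O(r^{-2})$.

Let $u$ be a CR function in $L^2(X,dv_\theta)$. Then $\int|u|^2\delta^{-2}dv_{\theta_S}<\infty$. With $\eta$ as in the proof of Theorem~\ref{t:mass}, it follows that $\db(\eta(j\delta)u)\to0$ in $L^2(S^{2n+1})$. The extension of $u$ by zero is thus a CR function on the sphere which vanishes on an open set, and so $u=0$.

Hence $S=0$. In Corollary~\ref{c:main}(i), the sign condition cannot be replaced by a lower bound, nor even by quadratic decay of curvature and torsion.
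\end{exam}

\begin{exam}\label{x:real}
Let $X_n=S^{2n+1}\setminus\R^{n+1}$ and $\theta=|1-\sum\zeta_j^2|^{-1}\theta_S$. The group $SO_0(n+1,1)$ acts transitively and preserves $\theta$, so $\theta$ is complete. After a Cayley transform, $\theta$ is a constant multiple of $|W|^{-1}\theta_0$, where $W=w-\frac i2\sum z_\alpha^2$. We have
\[
\ov Z_\alpha W=0,\qquad Z_\alpha W=2\operatorname{Im}z_\alpha,\qquad
\operatorname{Im}W=|\operatorname{Im}z|^2 .
\]
These identities give $\Delta_b|W|^{-n/2}=0$, so $R=0$.

For $n\ge2$ the form $\theta$ is pseudo-Einstein \cite{L88}, because $\log|W|$ is CR pluriharmonic. Thus $\Ric=0$, and Corollary~\ref{c:main}(i) applies.

For $n=1$, the manifold $X_1$ is the complement of a circle in $S^3$, so $\pi_1(X_1)=\mathbb Z$. Its non-trivial coverings are complete, have $R=0$, and map non-injectively to $S^3$. So Theorem~\ref{t:liou} fails in dimension three. Theorem~\ref{t:main}(ii) also fails there, by the compact examples of Rossi \cite{Ro}.
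\end{exam}

The remaining examples illustrate Theorem~\ref{t:fill}.

\begin{exam}\label{x:cone}
Let $X$ satisfy the hypotheses of \cite[Theorem 1.2]{HMW}. Thus the Reeb field $T$ of $\theta$ generates a CR action, the Levi metric is complete, $\Ric$ is bounded below, and $dv\le C\,dv_\theta$. Extend the CR structure to a complex structure on $M=X\times\R_t$ by $J\partial_t=T$. Then
\[
i\partial\dbar t=\tfrac12d\theta,\qquad i\partial t\wedge\dbar t=\tfrac12dt\wedge\theta .
\]
The function $\rho=t+e^t-1$ is strictly plurisubharmonic, and $i\partial\dbar(t-\log(-t))$ is a complete K\"ahler metric on $\{t<0\}$. For $\mu=dt\wedge dv_\theta$, the form $\Ric(\mu)$ is the Webster Ricci form, which is at least $-C\,i\partial\dbar\rho$. So Theorem~\ref{t:fill} gives the expansion of \cite{HMW}.
\end{exam}

\begin{exam}
Let $\rho$ be any smooth strictly plurisubharmonic function on $\C^{n+1}$ with $0$ as a regular value. Then $\{\rho<0\}$ is Stein, and Lebesgue measure has zero Ricci form. Hence \eqref{e:BS} holds on the possibly unbounded hypersurface $\{\rho=0\}$, for the measure $|d\rho|^{-1}$ times surface measure.

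In particular, let $\phi$ be any smooth strictly plurisubharmonic function on $\C^n$. Take $\rho=t+e^t-1$ with $t=\phi(z)-\operatorname{Im}z_{n+1}$. We obtain \eqref{e:BS} on $\{\operatorname{Im}z_{n+1}=\phi(z)\}\cong\C^n\times\R$, with Lebesgue measure. The two uniform conditions on $\phi$ in \cite[Corollary 5.1]{HMW} are therefore not needed.
\end{exam}

\begin{thebibliography}{99}
\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).
\bibitem{BdM} L. Boutet de Monvel, \emph{Int\'egration des \'equations de Cauchy--Riemann induites formelles}, S\'em. Goulaouic--Lions--Schwartz 1974--75, Exp. 9.
\bibitem{BS} L. Boutet de Monvel, J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976).
\bibitem{Br} A. Brudnyi, \emph{Hartogs type theorems for CR $L^2$ functions on coverings of strongly pseudoconvex manifolds}, Nagoya Math. J. 189 (2008).
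\bibitem{BSh} D. Burns, S. Shnider, \emph{Spherical hypersurfaces in complex manifolds}, Invent. Math. 33 (1976).
\bibitem{Ca} G. Carron, \emph{Un th\'eor\`eme de l'indice relatif}, Pacific J. Math. 198 (2001).
\bibitem{CZ} S. Cecchini, R. Zeidler, \emph{Positive mass theorem and distance estimates in the spin setting}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{CC} J.-H. Cheng, H.-L. Chiu, \emph{Positive mass theorem and the CR Yamabe equation on 5-dimensional contact spin manifolds}, Adv. Math. 404 (2022).
\bibitem{CCY} J.-H. Cheng, H.-L. Chiu, P. Yang, \emph{Uniformization of spherical CR manifolds}, Adv. Math. 255 (2014).
\bibitem{CL} O. Chodosh, C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).
\bibitem{De} J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, in: Complex analysis and geometry, Progr. Math. 188, Birkh\"auser, 2000.
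\bibitem{EXX} P. Ebenfelt, M. Xiao, H. Xu, \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.
\bibitem{FK} G. B. Folland, J. J. Kohn, \emph{The Neumann problem for the Cauchy--Riemann complex}, Ann. of Math. Studies 75, 1972.
\bibitem{FS} G. B. Folland, E. M. Stein, \emph{Estimates for the $\db$ complex and analysis on the Heisenberg group}, Comm. Pure Appl. Math. 27 (1974).
\bibitem{GHS} M. Gromov, G. Henkin, M. Shubin, \emph{Holomorphic $L^2$ functions on coverings of pseudoconvex manifolds}, Geom. Funct. Anal. 8 (1998).
\bibitem{Hs} C.-Y. Hsiao, \emph{Projections in several complex variables}, M\'em. Soc. Math. Fr. 123 (2010).
\bibitem{HM} C.-Y. Hsiao, G. Marinescu, \emph{On the singularities of the Szeg\H{o} projections on lower energy forms}, J. Differential Geom. 107 (2017).
\bibitem{HMW} C.-Y. Hsiao, G. Marinescu, H. Wang, \emph{Szeg\H{o} kernel asymptotics on some non-compact complete CR manifolds}, arXiv:2012.11457.
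\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).
\bibitem{Ko} J. J. Kohn, \emph{The range of the tangential Cauchy--Riemann operator}, Duke Math. J. 53 (1986).
\bibitem{L86} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986).
\bibitem{L88} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. 110 (1988).
\bibitem{Le} F. Leitner, \emph{Invariant Dirac operators, harmonic spinors, and vanishing theorems in CR geometry}, SIGMA 17 (2021).
\bibitem{LUY} M. Lesourd, R. Unger, S.-T. Yau, \emph{Positive scalar curvature on noncompact manifolds and the Liouville theorem}, arXiv:2009.12618.
\bibitem{Oh} T. Ohsawa, \emph{Global realization of strongly pseudoconvex CR manifolds}, Publ. Res. Inst. Math. Sci. 20 (1984).
\bibitem{Pe} R. Petit, \emph{$\mathrm{Spin}^c$-structures and Dirac operators on contact manifolds}, Differential Geom. Appl. 22 (2005).
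\bibitem{Ro} H. Rossi, \emph{Attaching analytic spaces to an analytic space along a pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.
\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math. 92 (1988).
\bibitem{St} R. Strichartz, \emph{Sub-Riemannian geometry}, J. Differential Geom. 24 (1986).
\bibitem{Ta} N. Tanaka, \emph{A differential geometric study on strongly pseudo-convex manifolds}, Kinokuniya, Tokyo, 1975.
\bibitem{Wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981).
\end{thebibliography}
\end{document}
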